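\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Hyp}{Assumption}
\newtheorem{Cor}{Corollary}
\newtheorem{Th}{Theorem}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\e}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\KL}{\mathcal{K}}

\begin{document}

\title{The two-sample problem with hidden labels: exact tests and the minimax number of label queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two independent Poisson processes on $[0,1]^d$ are observed after pooling, and the origin of a point is revealed only on request. We determine, up to constants, how many requests are needed to test equality of the intensities, when these are bounded and their difference is $s$-H\"older with $\mathbb{L}_p$-norm at least $\rho$, for $1\le p\le2$. For a pool of size $n$ which is large enough for the fully labelled problem, the answer is
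\[
\lambda(\rho)\,\rho^{-2}+\rho^{-4}\big(1+n\rho^{d/s}\big)^{-1}.
\]
Here $\lambda=1$ if $p<2$. If $p=2$, then $\lambda=\ln(1/\rho)$ for sequential requests and $\lambda=\ln^2(1/\rho)$ for requests made in one batch. In particular, order $\rho^{-4}$ labels always suffice, whatever the dimension and the smoothness. Our tests have level $\alpha$ conditionally on the pool, and the lower bounds hold for arbitrary query strategies. For $p=1$, a multiple testing procedure attains the optimal rates without knowledge of $s$, up to an iterated logarithm.
\end{abstract}

\section{Introduction}

Let $N^+$ and $N^-$ be independent Poisson processes on $\X=[0,1]^d$, with intensities $nf$ and $ng$. The statistician sees their superposition $N$, called the pool. The label $\e_x\in\{-1,1\}$, which tells from which process a point $x$ comes, is hidden. At most $\ell$ labels may be queried, and the aim is to test $(H_0)$ ``$f=g$'' against $(H_1)$ ``$f\ne g$''. This situation arises when features are cheap but group membership requires a costly examination. We ask how many labels are needed, and how this number depends on the size of the pool.

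When all labels are available, the problem is well understood. For smoothness $s$, the separation rate is Ingster's $n^{-2s/(4s+d)}$ \cite{Ing}; see \cite{APS,KBW} for two i.i.d.\ samples and \cite{FLR} for Poisson processes. Labelling $\ell$ points at random gives the same rate with $\ell$ in place of $n$. The problem with chosen labels was introduced by Li et al.\ \cite{Li1,Li2}, and it belongs to the framework of active property testing \cite{BBBY}. The procedures of \cite{Li1,Li2} use a classifier to guide the queries and come with validity and consistency guarantees. To our knowledge, the minimax rate has remained unknown, and so has the gain that sequential querying can bring. For estimation, it is known that choosing the design does not improve the rates over H\"older classes \cite{CWN}.

The closest quantitative results are those of Black and Ye \cite{BY}, in a related mixture model on a finite alphabet. For closeness testing on $k$ symbols with $n\le k$ samples, they use order $\rho^{-4}(k/n)^2$ queries, and they show that this is optimal when $n\ll k$. They also use about $\rho^{-2}$ queries once $n$ exceeds $k/\rho^2$, up to logarithms. After binning, $k\asymp\rho^{-d/s}$, so the first bound still suffers from the dimension.

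In this paper we solve the nonparametric problem up to constants. Separation $\rho$ can be achieved if and only if $n$ and $\ell$ are at least of the order of
\begin{equation}\label{star}
n^*(\rho)=\rho^{-2-d/(2s)},\qquad
\ell^*(\rho,n)=\frac{\lambda(\rho)}{\rho^2}+\frac{1}{\rho^4\,(1+n\rho^{d/s})},
\end{equation}
where
\begin{equation}\label{lambda}
\lambda(\rho)=\begin{cases}
1&\text{if }1\le p<2,\\
\ln(1/\rho)&\text{if $p=2$ and the queries are sequential},\\
\ln^2(1/\rho)&\text{if $p=2$ and the queries are made in one batch}.
\end{cases}
\end{equation}
The quantity $n^*$ is the classical sample size, and $\ell^*$ is at most of order $\rho^{-4}$. The curse of dimensionality is therefore borne by the unlabelled points alone. When $s<d/4$, a polynomially small fraction of the labels gives the same rate as all of them.

Our tests rely on the fact that under $(H_0)$, given the pool, the labels are i.i.d.\ Rademacher variables. Fromont, Laurent and Reynaud-Bouret \cite{FLR} used this to calibrate $U$-statistics exactly and to aggregate them. It also allows the queried points to be chosen from the pool in any manner without affecting the level, and it provides the martingales used in our lower bounds. Several other ingredients have precedents. Spending queries on coinciding points appears in \cite{BY}. Giving cells random inspection depths is a form of Levin's work investment strategy \cite{Gol}. Early abandonment of unpromising cells, and the resulting logarithmic gains, are familiar from adaptive sensing and from the search for a biased coin \cite{HCN,JHR}. Hiding a signal behind heavier cells is a standard device in closeness testing \cite{BFRSW,DK}.

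Let us make the criterion precise. A procedure observes $N$ and some independent random variables. It queries at most $\ell$ labels, one after another, and then accepts or rejects $(H_0)$. It is called \emph{one-batch} if the queried set does not depend on the answers, and \emph{sequential} in general. It has level $\alpha$ if it rejects with probability at most $\alpha$ whenever $f=g$. It \emph{separates at $\rho$} if it has level $\alpha$ and rejects with probability at least $1-\beta$ whenever $(f,g)$ satisfies Assumptions \ref{A1} and \ref{A2} below and $\|f-g\|_p\ge\rho$.

Section \ref{single} introduces the two tests that we use. Section \ref{rates} contains the upper and lower bounds, the separation rates, and the adaptive procedure. The proofs are in Section \ref{proofs}.

\smallskip

We end with some notation. We put $h=f-g$. The partition of $\X$ into $K_j=2^{jd}$ dyadic cubes is $\cP_j$, and $\mu_j=n/K_j$. For a cube $Q$, $h_Q$ is the average of $h$ over $Q$, and $N_Q$ is the number of points of the pool in $Q$. We fix $d,s,R,M$, $p\in[1,2]$, and $\alpha,\beta>0$ with $\alpha+\beta<1$. Positive constants $c,C$ depend only on these parameters and may change at each occurrence. The relation $\asymp$ means equality up to such constants. The following assumptions concern the alternatives only.

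\begin{Hyp}\label{A1}
The functions $f,g$ are measurable and nonnegative, and $f+g\le M$.
\end{Hyp}

\begin{Hyp}\label{A2}
With $m_s=\lceil s\rceil-1$, the function $h$ is $m_s$ times continuously differentiable, and its derivatives of order $m_s$ are $(s-m_s)$-H\"older with constant $R$.
\end{Hyp}

\section{Label-efficient tests with conditional critical values}\label{single}

\subsection{The law of the labels}

We use the following form of the colouring theorem \cite[Proposition 1]{FLR}.

\begin{Prop}\label{marks}
The pool is a Poisson process with intensity $n(f+g)$. Given the pool, the labels are independent, and $\E[\e_x\mid N]=h(x)/(f+g)(x)$.
\end{Prop}

Under $(H_0)$, the successive answers to any query strategy are thus i.i.d.\ Rademacher variables, and conditional critical values do not involve $f$. We adopt one convention throughout: a test that would exceed its budget stops and does not reject. This can only lower its level.

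\subsection{The pair test}

Let $\cS\subset\cP_j$ be a set of cubes, chosen independently of $(N^+,N^-)$, and let
\[
T_\cS=\sum_{Q\in\cS}\ \sum_{x\ne x'\in N\cap Q}\e_x\e_{x'}.
\]
The \emph{pair test on $\cS$ at level $u$} rejects when $T_\cS$ exceeds the $(1-u)$ quantile, given $N$ and $\cS$, of the same sum computed with i.i.d.\ Rademacher signs. It has level $u$ by Proposition \ref{marks}.

A point which is alone in its cube does not enter $T_\cS$ and is not queried. Since $N_Q\1_{N_Q\ge2}\le\min\{N_Q,N_Q(N_Q-1)\}$, the expected number of queries given $\cS$ is at most
\begin{equation}\label{cost}
|\cS|\,\min\{M\mu_j,(M\mu_j)^2\}.
\end{equation}

\begin{Prop}\label{pair}
There is a constant $C_1$ such that, under Assumption \ref{A1} and given a nonempty $\cS$, the pair test at level $u\in(0,1)$ with unlimited budget rejects with probability at least $1-\beta/2$ as soon as
\[
\mu_j\sum_{Q\in\cS}h_Q^2\ \ge\ C_1\sqrt{|\cS|}\,\ln(2/u).
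\]
\end{Prop}

\subsection{The search test}

The pair test may miss a difference which is large on a small set. The next test looks for such a set. Its parameters are a partition $\cP_j$, numbers $\rho\in(0,1/2]$ and $\theta\in[\rho/8,M]$, and constants $A,D\ge1$. For $z>0$, put
\[
L(z)=\ln(e+z/\rho),\qquad t(z)=D\,L(z)/z^2 .
\]
The function $t$ is decreasing, and we require that $t(\theta)\le\mu_j$.

Give each point of the pool an independent depth, uniform on $[0,\mu_j]$. Let $N_Q(t)$ be the number of points of $Q$ with depth at most $t$, and let $S_Q(t)$ be the sum of their labels. Then $S_Q$ is a difference of two independent Poisson processes, with
\begin{equation}\label{SQ}
\E S_Q(t)=th_Q,\qquad \mathrm{Var}\,S_Q(t)=\E N_Q(t)\le Mt .
\end{equation}
With $U_Q$ i.i.d.\ uniform on $[0,1]$, set
\[
\Theta_Q=\max\big\{\theta,\ \rho\,(K_jU_Q/A)^{1/p}\big\},\qquad t_Q=t(\Theta_Q),\qquad \omega_Q=e^{-3L(\Theta_Q)},
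\]
and $\Omega=\sum_Q\omega_Q$. A cube is \emph{active} if $\Theta_Q\le M$.

\smallskip

\emph{[One-batch version]} In each active cube, query all points of depth at most $t_Q$. Reject if, for some active cube,
\begin{equation}\label{alarm}
S_Q(t_Q)^2>2N_Q(t_Q)\ln\frac{4\Omega}{\alpha\omega_Q}.
\end{equation}

\emph{[Sequential version]} Visit the active cubes in a fixed order. In $Q$, query the points by increasing depth. At each depth $t_{Q,i}=2^iD/\Theta_Q^2<t_Q$, $i\ge0$, abandon $Q$ if $|S_Q(t_{Q,i})|<t_{Q,i}\Theta_Q/2$. If depth $t_Q$ is reached and (\ref{alarm}) holds, stop and reject.

\begin{Prop}\label{search}
Both versions have level $\alpha/2$. For every $a>0$, there are $A,D,C_2$, depending only on $a,\alpha,\beta,M,p$, with the following property. Suppose that Assumption \ref{A1} holds and that
\begin{equation}\label{large}
K_j^{-1}\sum_{Q\in\cP_j}|h_Q|^p\,\1_{|h_Q|\ge\theta}\ \ge\ a\rho^p .
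\end{equation}
Then, with a budget of at least $C_2\lambda(\rho)\rho^{-2}$ queries, the search test rejects with probability at least $1-\beta$. Here the sequential version is used in the second case of (\ref{lambda}), and the one-batch version in the other two.
\end{Prop}

\section{Label complexity and separation rates}\label{rates}

\subsection{Upper and lower bounds}

Recall $n^*$ and $\ell^*$ from (\ref{star}).

\begin{Th}\label{upper}
There is a constant $C$ such that, if $\rho\in(0,1/2]$, $n\ge Cn^*(\rho)$ and $\ell\ge C\ell^*(\rho,n)$, some procedure separates at $\rho$. It is one-batch in the first and third cases of (\ref{lambda}).
\end{Th}

\begin{Th}\label{lower}
There are constants $c,\rho_0$ such that, if $\rho\le\rho_0$ and either $n\le cn^*(\rho)$ or $\ell\le c\ell^*(\rho,n)$, no procedure separates at $\rho$. This holds for all sequential procedures in the first two cases of (\ref{lambda}), and for all one-batch procedures in the third.
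\end{Th}

\emph{Comments.}

1. Sequential querying gains at most a constant factor when $p<2$. When $p=2$ and the pool is large, it gains a factor of exact order $\ln(1/\rho)$.

2. For $n\le k\asymp\rho^{-d/s}$, the label complexity is of order $\rho^{-4}$, against $\rho^{-4}(k/n)^2$ for arbitrary distributions on $k$ symbols \cite{BY}. The improvement comes from Assumption \ref{A1}, which prevents a few heavy cells from producing most of the close pairs.

\subsection{Uniform separation rates}

Let $\rho^*(n,\ell)$ be the infimum of the values $\rho$ at which some procedure separates. Solving (\ref{star}) for $\rho$ gives the following.

\begin{Cor}\label{cor}
If $1\le p<2$ and $n,\ell\ge C$, then
\begin{equation}\label{rate}
\rho^*(n,\ell)\asymp \ell^{-1/2}+\min\Big\{\ell^{-1/4},\,(n\ell)^{-\frac{s}{4s+d}}\Big\}+n^{-\frac{2s}{4s+d}} .
\end{equation}
If $p=2$, the first term becomes $(\ln\ell/\ell)^{1/2}$ for sequential procedures and $\ln\ell/\sqrt\ell$ for one-batch procedures.
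\end{Cor}

\emph{Comments.} For $p<2$ and $\ell\le n$, there are up to four regimes.

1. For $\ell\le n^{2s/(2s+d)}$, the rate is the parametric one, $\ell^{-1/2}$.

2. Next, up to $\ell=\min(n,n^{4s/d})$, it is the rate of a fully labelled sample of size $\sqrt{n\ell}$.

3. If $s<d/4$, the rate is then $\ell^{-1/4}$, up to $\ell=n^{8s/(4s+d)}$.

4. Beyond this point, further labels do not improve the rate.

\subsection{A multiple testing procedure for unknown smoothness}

The procedure of Theorem \ref{upper} depends on $s$ and $R$. For $p=1$, this can be avoided by aggregating pair tests with summable levels, as in \cite{FLR}. The additional constraint here is that all resolutions must share the same labels. Assume that $1\le\ell\le n$. Put $A=\ln(8/\beta)$, and choose $c_1\in(0,1/A)$ with $MAc_1\sum_{i\ge0}2^{-i/4}\le\beta/16$.

For $i\ge0$, let $j_i$ be the smallest $j$ with $\mu_j\le c_1\ell2^{-5i/4}$. Select each cube of $\cP_{j_i}$ independently with probability $A2^i/K_{j_i}$, which is at most $1$, and query all points in the selected cubes. For every $j\ge j_i$, apply the pair test to the cubes of $\cP_j$ lying in these selected cubes, at level $\alpha2^{-i-2}(j-j_i+2)^{-2}$.

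Let also $j_*$ be the smallest $j\ge0$ with $M^2n^2/K_j\le\beta\ell/16$. Query all points which are not alone in their cube of $\cP_{j_*}$. For every $j\ge j_*$, apply the pair test to $\cP_j$ at level $(\alpha/2)(j-j_*+2)^{-2}$.

The procedure $\Phi$ rejects if the total number of queries is at most $\ell$ and one of these tests rejects. It is one-batch and depends on neither $s$ nor $R$.

\begin{Th}\label{adapt}
Let $p=1$, $n\ge16$, $1\le\ell\le n$ and $\Lambda=\ln\ln n$. For all $s,R>0$, there is a constant $C$ such that $\Phi$ separates at
\[
C\Big(\ell^{-1/2}+\min\Big\{\ell^{-1/4},\,\big(\Lambda^2/(n\ell)\big)^{\frac{s}{4s+d}}\Big\}+(\Lambda/n)^{\frac{2s}{4s+d}}\Big).
\]
\end{Th}

\emph{Comments.} The terms $\ell^{-1/2}$ and $\ell^{-1/4}$ of (\ref{rate}) are attained without loss. Iterated logarithms are the usual price of adaptation in testing \cite{Spo}, but we do not claim that the powers of $\Lambda$ above are optimal. We do not treat adaptation for $p>1$, nor the case $p>2$.

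\section{Proofs}\label{proofs}

\subsection{Proof of Proposition \ref{pair}}

Write $\mu=\mu_j$, $B=|\cS|$ and $H=\sum_{Q\in\cS}h_Q^2$. If the signed count of a cube has mean $b$ and its total count has mean $v$, then its contribution to $T_\cS$ has mean $b^2$ and variance $4b^2v+2v^2$. The cubes are independent, so $\E T_\cS=\mu^2H$ and $\mathrm{Var}\,T_\cS\le4M\mu^3H+2M^2\mu^2B$. By Chebyshev's inequality,
\[
\P(T_\cS<\mu^2H/2)\le\frac{16M}{\mu H}+\frac{8M^2B}{(\mu H)^2}\le\frac\beta4
\]
if $C_1$ is large enough.

There is an absolute constant $\kappa$ such that any Rademacher chaos $Z$ of order two and variance $\sigma^2>0$ satisfies $\E\exp(|Z|/(\kappa\sigma))\le2$ \cite[Corollary 3.2.6]{PG}. As in \cite{FLR}, it follows that the critical value is at most $\kappa\sigma\ln(2/u)$, where $\sigma^2=2\sum_{Q\in\cS}N_Q(N_Q-1)$. Since $\E\sigma^2\le2BM^2\mu^2$, we have $\sigma\le C\mu\sqrt B$ with probability at least $1-\beta/4$. The critical value is then smaller than $\mu^2H/2$ if $C_1$ is large enough.

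\subsection{Proof of Proposition \ref{search}}

Under $(H_0)$, condition on the pool, the depths and the $U_Q$'s. By Hoeffding's inequality, (\ref{alarm}) has probability at most $\alpha\omega_Q/(2\Omega)$. Summing over $Q$ gives the level of both versions.

Write $K=K_j$. We use repeatedly that
\begin{equation}\label{law}
\P(\Theta_Q\le z)=\min\{1,A(z/\rho)^p/K\}\qquad\text{for }z\ge\theta .
\end{equation}

\emph{Power with unlimited budget.} Call $Q$ \emph{good} if $\Theta_Q\le|h_Q|$. Good cubes are active, because $|h_Q|\le M$. By (\ref{large}) and (\ref{law}), there is no good cube with probability at most $e^{-aA}$. Choose $A$ so that this is at most $\beta/8$. Next,
\[
\E\Omega\le A\int_0^\infty(e+z)^{-3}pz^{p-1}dz\le CA,
\]
so that $\Omega\le CA$ with probability at least $1-\beta/8$. In that case the logarithm in (\ref{alarm}) is at most $C'L(\Theta_Q)$, where $C'$ does not depend on $D$.

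Condition on the $U_Q$'s, and let $Q$ be the first good cube. By (\ref{SQ}),
\[
\P\big(|S_Q(t)|<t\Theta_Q/2\big)\le 4M/(t\Theta_Q^2).
\]
The sum of these bounds over $t=t_Q$ and all the $t_{Q,i}$ is at most $12M/D$. Moreover, $N_Q(t_Q)\le8Mt_Q/\beta$ with probability at least $1-\beta/8$. Outside these exceptional events, $Q$ is not abandoned, and
\[
S_Q(t_Q)^2\ge t_QDL(\Theta_Q)/4,
\]
while the right-hand side of (\ref{alarm}) is at most $16MC't_QL(\Theta_Q)/\beta$. For $D$ large, with probability at least $1-\beta/2$, a good cube therefore exists and the test has rejected by the end of its visit to the first one.

By Markov's inequality, it remains to bound by $C\lambda(\rho)\rho^{-2}$ the expected number of queries made up to that moment.

\emph{Cost of the one-batch version.} Put $z_0=\theta/\rho\in[1/8,M/\rho]$. By (\ref{SQ}) and (\ref{law}), the expected total number of queries is at most
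\[
\frac{MAD}{\rho^2}\Big(z_0^{p-2}\ln(e+z_0)+\int_{z_0}^{M/\rho}pz^{p-3}\ln(e+z)\,dz\Big).
\]
This is at most $C\rho^{-2}$ if $p<2$, and at most $C\rho^{-2}\ln^2(1/\rho)$ if $p=2$.

\emph{Cost of the sequential version.} Here $p=2$. We distinguish three kinds of active cubes.

(i) Suppose that $|h_Q|\le\Theta_Q/4$. The fourth central moment of $S_Q(t)$ is at most $3M^2t^2+Mt$. For $t\ge t_{Q,0}\ge M^{-2}$, this is at most $Ct^2$. So $Q$ survives the check at depth $t_{Q,i}$ with conditional probability at most $C(t_{Q,i}\Theta_Q^2)^{-2}\le C4^{-i}$. The points read before the next check are independent of this event, and their mean number is at most $Mt_{Q,i}$. Hence $Q$ costs at most $C\Theta_Q^{-2}$ queries on average. By (\ref{law}),
\[
K\,\E\big[\Theta_Q^{-2}\1_{\Theta_Q\le M}\big]\le A\rho^{-2}\big(1+2\ln(M/\theta)\big)\le C\rho^{-2}\ln(1/\rho).
\]

(ii) Suppose that $\Theta_Q/4<|h_Q|<\theta$. Then $\Theta_Q<4\theta$, so the expected number of such cubes is at most $16A(\theta/\rho)^2$. Each costs at most $Mt(\theta)$ on average. The total is at most $C\rho^{-2}L(\theta)\le C\rho^{-2}\ln(1/\rho)$.

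(iii) Suppose that $|h_Q|>\Theta_Q/4$ and $|h_Q|\ge\theta$. Let $\pi_Q$ be the probability that $Q$ is good. By (\ref{law}), $Q$ is of this third kind with probability at most $16\pi_Q$. By independence, the expected number of such cubes, up to and including the first good one, is at most
\[
16\sum_Q\pi_Q\prod_{Q'\text{ before }Q}(1-\pi_{Q'})\le16 .
\]
Each costs at most $Mt(\theta)\le C\rho^{-2}$ on average. Adding the three bounds ends the proof.

\subsection{Proof of Theorem \ref{upper}}

The following lemma is a local form of a classical approximation property; see \cite{APS}.

\begin{Lemma}\label{holder}
There are an integer $j_0$ and a constant $c_0$ with the following property. Let $h$ satisfy Assumption \ref{A2}, let $\theta>0$ and $Q'\in\cP_{j'}$, and let $j\ge j'+j_0$ satisfy $2^{-j}\le c_0\theta^{1/s}$. Then, for every nondecreasing $\varphi\ge0$,
\[
\int_{Q'}\varphi(|h|/4)\,\1_{|h|>\theta}\ \le\ \frac{2^{j_0d}}{K_j}\sum_{Q\in\cP_j,\ Q\subset Q'}\varphi(|h_Q|).
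\]
\end{Lemma}

\begin{proof}
Polynomials of degree at most $m_s$ form a finite-dimensional space, on which $\sup_\X|\nabla P|\le C\sup_\X|P|$. So there is $j_0$ such that $\max_{Q\in\cP_{j_0}}|P_Q|\ge\frac12\sup_\X|P|$ for all of them. Let $\tilde Q\in\cP_{j-j_0}$. By Taylor's formula, $h$ is within $C2^{-js}$ of such a polynomial on $\tilde Q$. After rescaling, and for $c_0$ small enough, we get
\[
\sup_{\tilde Q}|h|\le2\max_{Q\in\cP_j,\,Q\subset\tilde Q}|h_Q|+\theta/2 .
\]
The maximum is thus at least $|h(x)|/4$ for each $x\in\tilde Q$ with $|h(x)|>\theta$. Integrate over $\tilde Q$ and sum over $\tilde Q\subset Q'$.
\end{proof}

Let $j(\theta)$ be the smallest $j\ge j_0$ with $2^{-j}\le c_0\theta^{1/s}$. For bounded $\theta$, we have $K_{j(\theta)}\asymp\theta^{-d/s}$. Given a constant $\Gamma$ to be chosen, let $\theta_*$ be the smallest $\theta\ge\rho/2$ such that
\begin{equation}\label{thetastar}
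n\theta^{2+d/s}\ge\Gamma L(\theta).
\end{equation}
If $\|h\|_p\ge\rho$, at least one of the following holds:
\[
\text{(a)}\quad\int|h|^p\1_{|h|>\theta_*}\ge\rho^p/4,\qquad\qquad
\text{(b)}\quad\int|h|^p\1_{\rho/2<|h|\le\theta_*}\ge\rho^p/4 .
\]
We give one test for each case, with level $\alpha/2$ and budget $\ell/2$, and reject if either does.

\emph{Case (a).} This case is possible only if $\theta_*<M$. We then run the search test on $\cP_{j(\theta_*)}$ with $\theta=\theta_*/4$. Lemma \ref{holder}, with $\varphi(z)=z^p\1_{z\ge\theta_*/4}$, gives (\ref{large}) with $a=4^{-p-1}2^{-j_0d}$. This fixes $A$ and $D$. By (\ref{thetastar}),
\[
\mu_{j(\theta_*)}\ge c\Gamma L(\theta_*)/\theta_*^2,
\]
which is at least $t(\theta_*/4)$ for a suitable $\Gamma$. Proposition \ref{search} then applies.

\emph{Case (b).} This case is possible only if $\theta_*>\rho/2$, and then (\ref{thetastar}) is an equality at $\theta_*$. Put $j=j(\rho/2)$, $K=K_j$ and $\mu=\mu_j\asymp n\rho^{d/s}$. We have
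\begin{equation}\label{mutheta}
\mu\theta_*^2\le C\,(\rho/\theta_*)^{d/s}L(\theta_*)\le C .
\end{equation}
By Jensen's inequality, $\int h^2\1_{\rho/2<|h|\le\theta_*}\ge\rho^2/16$. Lemma \ref{holder}, with $\varphi(z)=\min(z^2,\theta_*^2)$, then gives
\[
v:=K^{-1}\sum_{Q\in\cP_j}\min(h_Q^2,\theta_*^2)\ge c\rho^2 .
\]
For a large constant $C_3$, let
\[
B=\min\big\{K,\ C_3\big(\rho^{-4}\mu^{-2}+\theta_*^2\rho^{-2}\big)\big\}.
\]
Form $\cS$ by keeping each cube independently with probability $B/K$, and run the pair test on $\cS$.

If $B=K$, then $\cS=\cP_j$, and
\[
\mu K^{-1/2}\sum_Qh_Q^2\ge\mu\sqrt K\,v\ge c\,n/n^*(\rho).
\]
Proposition \ref{pair} applies because $n\ge Cn^*(\rho)$.

If $B<K$, the sum $\sum_{Q\in\cS}\min(h_Q^2,\theta_*^2)$ has mean $Bv$ and variance at most $\theta_*^2Bv$, and $Bv\ge cC_3\theta_*^2$. For $C_3$ large, with probability at least $1-\beta/4$, this sum is at least $Bv/2$ and $|\cS|\le8B/\beta$. Since $\mu\sqrt B\,v\ge c\sqrt{C_3}$, Proposition \ref{pair} applies again.

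In both situations, (\ref{cost}) and (\ref{mutheta}) bound the expected number of queries by
\[
CB\min(\mu,\mu^2)\le C\big(\rho^{-4}\min(1,1/\mu)+\rho^{-2}\big)\le C\ell^*(\rho,n).
\]
If the constant in the theorem is large enough, the budget is exceeded with probability at most $\beta/4$. The total probability of not rejecting is then at most $\beta$.

\subsection{Proof of Theorem \ref{lower}}

Fix a procedure of level $\alpha$. We may assume that it never queries a point twice. We compare a mixture $\P_0$ of null distributions with a mixture $\P_1$ of alternatives, chosen so that the pool has the same law under both. Let $\KL$ be the Kullback--Leibler divergence of $\P_0$ from $\P_1$ for everything that the procedure sees. By Pinsker's inequality, it rejects under $\P_1$ with probability at most $\alpha+\sqrt{\KL/2}$.

Our priors satisfy Assumptions \ref{A1} and \ref{A2}, and give $\|h\|_p\ge\rho$ with probability tending to $1$ as $\rho\to0$. Since $\alpha+\beta<1$, it suffices to make $\KL$ smaller than a suitable constant.

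Let $b_t$ be the conditional mean under $\P_1$ of the $t$th answer given the past. Under $\P_0$ the answers are Rademacher variables. If $|b_t|\le1/2$, the chain rule gives
\begin{equation}\label{chain}
\KL=-\frac12\,\E_0\sum_t\ln(1-b_t^2)\le\E_0\sum_tb_t^2 .
\end{equation}
Taking $f+g=M$ and $h=\rho$ already gives $\KL\le\ell\rho^2/M^2$. So $\ell\ge c\rho^{-2}$ is necessary.

For the other bounds, fix a smooth nonzero $\psi:\X\to[0,1]$ supported in the interior of $\X$. Divide $\X$ into $K=k^d$ equal cubes, and let $\psi_Q$ be the rescaled copy of $\psi$ on $Q$. If $|a_Q|\le1$ and $\gamma\le ck^{-s}$, then
\begin{equation}\label{bumps}
h=\gamma\sum_Qa_Q\psi_Q
\end{equation}
satisfies Assumption \ref{A2}. We denote by $\tau_Q$ the number of queries made in $Q$, so that $\sum_Q\tau_Q\le\ell$.

\medskip

\emph{The pool size and the second term of $\ell^*$.} A strategy may favour cubes that happen to be crowded. To counter this, we make such cubes unlikely to carry any signal.

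Take $\gamma=4\rho/\|\psi\|_1$ and $k\asymp\rho^{-1/s}$. Let the $a_Q$ be independent, equal to $0$, $1$, $-1$ with probabilities $1/2$, $1/4$, $1/4$. Put $f+g=M$ on the cubes where $a_Q=0$, and $f+g=M/2$ on the others. Under $\P_0$ take $h=0$, and under $\P_1$ take (\ref{bumps}). In the latter case $\|h\|_p\ge\|h\|_1\ge\rho$ as soon as a quarter of the $a_Q$ are nonzero.

Set $m=nM/(2K)\asymp n\rho^{d/s}$ and $y=2\gamma/M$, and assume that $y\le1/20$. Given the pool, the $a_Q$ are independent and symmetric, and the odds of $a_Q\ne0$ are $o_Q=e^m2^{-N_Q}$. Relative to Rademacher labels, the answers received so far in $Q$ have likelihood
\[
\prod_x\big(1+a_Q\e_xy\psi_Q(x)\big)=Z^{|a_Q|}e^{a_QW},\qquad W=\sum_x\e_x\,\mathrm{artanh}\big(y\psi_Q(x)\big),
\]
where $0<Z\le1$. Under $\P_1$, the posterior mean of $a_Q$ is therefore
\[
\frac{o_QZ\sinh W}{1+o_QZ\cosh W}.
\]
Consequently, a query in $Q$ satisfies
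\begin{equation}\label{bt}
|b_t|\le y\,|W|\min\{1,o_Qe^{|W|}\}.
\end{equation}

If $N_Q>4m$, then $|W|\le2yN_Q\le N_Q/10$, and so $o_Qe^{|W|}\le e^{-N_Q/4}$. Thus $|b_t|\le2y^2N_Qe^{-N_Q/4}\le3y^2$.

If $N_Q\le4m$, the queries in $Q$ contribute at most $4my^2\max W^2$ to $\sum_tb_t^2$, the maximum being taken over time. Under $\P_0$, given the pool, $W$ is a martingale. It moves only at queries in $Q$, and by at most $2y$. Doob's inequality gives $\E_0\max W^2\le16y^2\E_0\tau_Q$.

By (\ref{chain}), we obtain
\[
\KL\le(9+64m)\,y^4\ell\le C\ell\rho^4(1+n\rho^{d/s}).
\]
This shows that the second term of $\ell^*$ is necessary.

Revealing all the labels can only increase $\KL$. Do so in a fixed order. After $i$ answers in $Q$, we have $\E_0[W^2\mid N]\le4y^2i$. Hence (\ref{chain}) and (\ref{bt}) give
\[
\KL\le2y^4\sum_Q\E_0[N_Q(N_Q-1)]\le8y^4Km^2\le C\big(n/n^*(\rho)\big)^2,
\]
and $n\ge cn^*(\rho)$ is necessary.

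\medskip

\emph{The logarithms when $p=2$.} Let $\delta=\min\{1/4,d/(16s)\}$ and $k\asymp\rho^{-(1-2\delta)/s}$. Let $\gamma$ range over the powers of $2$ in $[\rho^{1-\delta},\rho^{1-2\delta}]$. There are $J\asymp\ln(1/\rho)$ such values. Put $f+g=M$. Under $\P_0$ take $h=0$. Under $\P_1=\P_{1,\gamma}$, take (\ref{bumps}) with $a_Q$ i.i.d.\ Bernoulli of parameter
\[
\pi=2\rho^2/(\gamma\|\psi\|_2)^2\le C\rho^{2\delta}.
\]
We have $K\pi\ge c\rho^{4\delta-(1-2\delta)d/s}\to\infty$. So $\|h\|_2\ge\rho$ with probability tending to $1$, uniformly in $\gamma$. The law $\P_0$ does not depend on $\gamma$, and it suffices to bound the average over $\gamma$ of the divergences $\KL_\gamma$.

Put $y=\gamma/M$, so that $\pi y^2\asymp\rho^2$, and assume that $y,\pi\le1/2$. Let $V_Q$ be the product of the factors $1+\e_xy\psi_Q(x)$ over the queried points of $Q$. The likelihood ratio is $\prod_Q(1-\pi+\pi V_Q)$, and $\E_0V_Q=1$. Hence
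\[
\KL_\gamma=\sum_Q\E_0G(V_Q),\qquad G(z)=\pi(z-1)-\ln\big(1+\pi(z-1)\big).
\]
For $z\ge0$, we have
\begin{equation}\label{G}
G(z)\le\pi^2(z-1)^2\qquad\text{and}\qquad G(z)\le\pi(z+1).
\end{equation}

\emph{[Sequential procedures]} Fix $Q$. The running product defining $V_Q$ is a martingale under $\P_0$. Stop it as soon as it reaches $2$ or the number of queries in $Q$ reaches $y^{-2}$. Let $F$ be the event that this happens, and let $V'$ be the final value of the stopped martingale. Then $V'\le3$, and $V'=V_Q$ outside $F$. The sum of the squared increments of the stopped martingale is at most $8\min(\tau_Qy^2,1)$. By Burkholder's inequality,
\[
\P_0(F)\le\P_0(\tau_Qy^2\ge1)+\E_0(V'-1)^4\le C\,\E_0\big[\min(\tau_Qy^2,1)^2\big].
\]
By optional stopping, $\E_0[V_Q\1_F]\le3\P_0(F)$. Using the first bound of (\ref{G}) outside $F$ and the second on $F$, we get
\[
\E_0G(V_Q)\le8\pi^2y^2\E_0\tau_Q+4\pi\P_0(F).
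\]
Summing over $Q$ gives
\[
\KL_\gamma\le C\rho^2\Big(\rho^{2\delta}\ell+\E_0\sum_Q\min(\tau_Q^2y^2,y^{-2})\Big).
\]
The values of $y$ are in geometric progression, so $\sum_\gamma\min(\tau^2y^2,y^{-2})\le C\tau$ for every $\tau\ge0$. Therefore
\[
J^{-1}\sum_\gamma\KL_\gamma\le C\rho^2\ell\,(\rho^{2\delta}+J^{-1})\le\frac{C\rho^2\ell}{\ln(1/\rho)} .
\]

\emph{[One-batch procedures]} Condition on the pool and on the auxiliary randomness, which fixes the queried points. Then $\E_0(V_Q-1)^2\le e^{\tau_Qy^2}-1$. Put $z=\delta\ln(1/\rho)$. If $\tau_Qy^2\le z$, the first bound of (\ref{G}) gives
\[
\E_0G(V_Q)\le\pi^2\tau_Qy^2e^z\le C\rho^{2+\delta}\tau_Q .
\]
Otherwise the second bound gives $\E_0G(V_Q)\le2\pi\le C\rho^2y^{-2}$. Since $\sum_\gamma y^{-2}\1_{\tau y^2>z}\le2\tau/z$, we obtain
\[
J^{-1}\sum_\gamma\KL_\gamma\le C\rho^2\ell\Big(\rho^\delta+\frac1{Jz}\Big)\le\frac{C\rho^2\ell}{\ln^2(1/\rho)} .
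\]

We have shown that $n^*$ and each of the two terms of $\ell^*$ are necessary. This proves the theorem.

\subsection{Proof of Theorem \ref{adapt}}

The levels of the single tests add up to at most $\alpha$. The expected number of queries is at most
\[
\sum_{i\ge0}MA2^i\mu_{j_i}+M^2n^2/K_{j_*}\le\beta\ell/8,
\]
so the budget is exceeded with probability at most $\beta/8$. Let $\|h\|_1\ge\rho$, so that $\rho\le M$. We show that each of the following conditions, with $C$ large enough, gives power at least $1-\beta$:
\begin{align}
\rho&\ge C\Big(\ell^{-1/4}+(\Lambda/n)^{\frac{2s}{4s+d}}\Big),\label{cond1}\\
\rho&\ge C\Big(\ell^{-1/2}+\big(\Lambda^2/(n\ell)\big)^{\frac{s}{4s+d}}\Big).\label{cond2}
\end{align}
This implies the theorem. Under either condition, $\rho\ge n^{-1/2}$.

\emph{Under (\ref{cond1}).} Consider the pair test on $\cP_j$ with $j=\max\{j_*,j(\rho/2)\}$. Lemma \ref{holder} with $\varphi(z)=z$, followed by the Cauchy--Schwarz inequality, gives $\sum_Qh_Q^2\ge cK_j\rho^2$. By Proposition \ref{pair}, it is enough that
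\[
n\rho^2/\sqrt{K_j}\ge C\ln(j-j_*+2).
\]
If $j=j_*$, then $K_j\asymp n^2/\ell$, and this follows from $\rho\ge C\ell^{-1/4}$. Otherwise $K_j\asymp\rho^{-d/s}$ and $j\le C\ln n$, and it follows from the second term of (\ref{cond1}).

\emph{Under (\ref{cond2}).} Let $u_i(x)$ be the average of $|h|$ over the cube of $\cP_{j_i}$ which contains $x$. For a small constant $c_2$, put $z_i=c_2\rho2^{15i/16}$ and $E_i=\{u_i\ge z_i\}$. The set $E_i$ is empty for large $i$. Hence the complement of $E_0$ and the sets $E_i\setminus E_{i+1}$ cover $\X$. Each $E_i\setminus E_{i+1}$ is a union of cubes of $\cP_{j_{i+1}}$, so
\[
\rho\le\int|h|\le z_0+\sum_{i\ge0}z_{i+1}|E_i|,
\]
where $|E_i|$ is the volume of $E_i$. If $c_2$ is small enough, this forces $|E_i|\ge2^{-i}$ for some $i$, which we now fix.

With probability at least $1-e^{-A}-\beta/8=1-\beta/4$, the $i$th selection contains a cube $Q'\subset E_i$ and has at most $8A2^i/\beta$ cubes. Condition on such a selection. Take
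\[
j=\max\{j_i+j_0,\ j(z_0/2)\},\qquad r=\mu_{j_i}/\mu_j .
\]
The set $\cS$ tested at resolution $j$ has at most $C2^ir$ cubes. The average of $|h|\1_{|h|>z_0/2}$ over $Q'$ is at least $z_i/2$. By Lemma \ref{holder} and the Cauchy--Schwarz inequality, the $r$ cubes of $\cP_j$ inside $Q'$ satisfy $\sum h_Q^2\ge crz_i^2$.

Put $\mu=n\rho^{d/s}$. Since $\ell\le n$, we have $\mu_{j_i}\asymp\ell2^{-5i/4}$. Moreover, $\mu_j\asymp\min(\mu_{j_i},\mu)\ge c2^{-5i/4}\min(\ell,\mu)$. It follows that
\[
\frac{\mu_j}{\sqrt{|\cS|}}\sum_{Q\in\cS}h_Q^2\ \ge\ c\,2^{-i/2}z_i^2\sqrt{\mu_{j_i}\mu_j}\ \ge\ c\,2^{i/8}\rho^2\sqrt{\ell\min(\ell,\mu)} .
\]
On the other hand, $2^{(j-j_i)d}=r\le C(1+\ell/\mu)$. The level $u$ of this single test thus satisfies
\[
\ln(2/u)\le C(1+i)\ln\ln(16+\ell/\mu).
\]
By Proposition \ref{pair}, it is enough that
\[
\rho^2\sqrt{\ell\min(\ell,\mu)}\ge C\ln\ln(16+\ell/\mu).
\]
If $\mu\ge\ell$, this follows from $\rho\ge C\ell^{-1/2}$. If $\mu<\ell$, the right-hand side is at most $C\Lambda$, and the inequality follows from the second term of (\ref{cond2}). The probabilities of the exceptional events add up to at most $\beta/8+\beta/4+\beta/2<\beta$, which ends the proof.

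\end{document}
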